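\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{klem}{Key lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{req}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\br}[3]{\langle #1\,|\,#2\,|\,#3\rangle}

\begin{document}
\title[Linear pencils and spectra of words]{Linear pencils in size three and spectra of words in dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a tuple of matrices with irreducible joint characteristic polynomial is determined, up to simultaneous conjugation, by the determinant of its linear pencil on $3\times 3$ matrices. The size $3$ is optimal. Then, by a degree count, we apply the same criterion to free groups. A word which is not a proper power is determined up to conjugacy by its characteristic polynomial on $\SL_6(\CC)$, unless its $\SL_2$-trace has the form $h(f)$ with $\deg h$ a composite number.
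\end{abstract}
\maketitle

\section{Introduction}

In 1972, Horowitz \cite{Ho} found non-conjugate elements of a free group which have the same trace, and hence the same eigenvalues, in every representation into $\SL_2(\CC)$. Whether this happens in every dimension became a folklore question. In 2017, Lawton, Louder and McReynolds \cite{LLM} separated a given word from all the other conjugacy classes in a dimension which grows with its length, and they conjectured that no fixed dimension suffices for traces. Das and Kabiraj \cite{DK} recently showed that in each dimension the traces of words satisfy linear relations.

There is a parallel question for linear pencils. Klep and Vol\v ci\v c \cite{KV} proved that an irreducible tuple $(B_1,\dots,B_g)$ of $\ell\times\ell$ matrices is determined by the functions $\det(I+\sum B_i\otimes X_i)$, where the size of the test matrices $X_i$ grows with $\ell$ (see also \cite{HKV}). Reichstein and Vistoli \cite{RV} proved that scalars $X_i$ determine a generic tuple up to finitely many choices when $g\geqslant3$. We prove that size $3$ is enough, for all $\ell$ and $g$, as soon as the scalar determinant is irreducible (Theorem~\ref{thm:pencil}).

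Replacing the scalars by $2\times2$ matrices, we deduce that dimension $6$ separates a very large family of words from all other conjugacy classes (Theorem~\ref{thm:main}). This does not answer the question of \cite{LLM} in full. We use the characteristic polynomial rather than the trace alone, we say nothing about dimensions $3$ and $4$, and we leave out the proper powers and the words whose \emph{index} (Definition~\ref{dfn:index}) is a composite number. We know no word of composite index which is not a proper power.

\section{A brief study of linear pencils}

\subsection{Simple points and brackets}

In this section $\A$ is a finite set and all matrices are complex.

\begin{dfn}
A \emph{pencil} $L$ of size $\ell$ is a family $(A_a)_{a\in\A}$ of $\ell\times\ell$ matrices. If $X=(X_a)_{a\in \A}$ is a family of $p\times q$ matrices, we set $L(X)=\sum_a A_a\otimes X_a$. When $p=q$ we call $X$ a \emph{point of size $p$}. The pencil is \emph{regular} if $L(X)$ is invertible for some point $X$. Two pencils $L$ and $L'$ \emph{agree up to size $n$} if $\det L(X)=\det L'(X)$ for all points of size at most $n$. They are \emph{equivalent} if $A_a=PA'_aQ$ for all $a$, with $P$ and $Q$ invertible.
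\end{dfn}

The matrices $A_a$ of a regular pencil have no common kernel, on the right or on the left.

\begin{dfn}
A point $m$ of size $p$ is \emph{simple} if $L(m)$ has corank one. The adjugate of $L(m)$ then has rank one, and we choose a factorization
\[
\adj L(m)=\xi_m\theta_m,\qquad \xi_m=\sum_{i=1}^p\xi^i_m\otimes e_i,\qquad \theta_m=\sum_{i=1}^p\theta^i_m\otimes e_i^*.
\]
The column $\xi_m$ spans the right kernel of $L(m)$ and the row $\theta_m$ spans its left kernel. A set $Y$ of simple points is \emph{spanning} if the columns $\xi^i_m$, for $m\in Y$, span $\CC^\ell$ and the rows $\theta_m^i$ span its dual.
\end{dfn}

\begin{dfn}
Let $m$ and $n$ be simple points of sizes $p$ and $q$. Their \emph{bracket} is the linear form
\[
u\longmapsto\br mun=\theta_m\,L(u)\,\xi_n
\]
on families $u$ of $p\times q$ matrices. We say that $m$ and $n$ are \emph{linked} if $\br m\cdot n$ and $\br n\cdot m$ are both non-zero.
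\end{dfn}

\begin{req}\label{req:basic}
We will use the three following facts.
\begin{enumerate}
\item By Jacobi's formula, $\br m\cdot m$ is the differential of $\det L$ at $m$.
\item The form $\br m\cdot n$ vanishes if and only if $\adj L(m)\,L(u)\,\adj L(n)=0$ for all $u$. Hence being linked is a Zariski open condition.
\item A row $q$ kills all the $\xi_m^i$ if and only if $(q\otimes 1)\adj L(m)=0$, and likewise on the other side. Hence a Zariski dense subset of a spanning set is spanning.
\end{enumerate}
\end{req}

A bracket depends on the chosen factorizations, but a cyclic product of brackets does not. These products can be read on the determinant.

\begin{lem}\label{lem:cyclic}
Let $m_1,\dots,m_s$ be simple points, with $s\geqslant 2$ and indices taken modulo $s$. Let $X(\varepsilon)$ be the point with diagonal blocks $m_1,\dots,m_s$, with a block $\varepsilon u_i$ in each position $(i,i+1)$, and with zeros elsewhere. Then
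\[
\det L(X(\varepsilon))=(-1)^{s-1}\varepsilon^s\prod_{i=1}^s\br{m_i}{u_i}{m_{i+1}}+O(\varepsilon^{s+1}).
\]
\end{lem}
\begin{proof}
The matrix $L(X(\varepsilon))$ has blocks $L(m_i)$ and $\varepsilon L(u_i)$. Choose $P_i$ and $Q_i$ of determinant $1$ such that $P_iL(m_i)Q_i=\diag(0,D_i)$ with $D_i$ invertible. We may take $\xi_{m_i}=Q_ie_1$ and $\theta_{m_i}=(\det D_i)\,e_1^*P_i$.

After these changes of bases, delete the first row and the first column of each block. What remains is $\diag(D_1,\dots,D_s)+O(\varepsilon)$, which is invertible for small $\varepsilon$. Its Schur complement is an $s\times s$ matrix $\varepsilon C+O(\varepsilon^2)$, where $C_{i,i+1}=e_1^*P_iL(u_i)Q_{i+1}e_1$ and the other entries of $C$ vanish. The formula follows.
\end{proof}

\subsection{A criterion for equivalence}

Recovering a configuration of vectors from its triple products is an idea of Bargmann \cite{Ba}; see \cite{CW} for finite frames. Here is the version for pencils.

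\begin{prop}\label{prop:criterion}
Let $L$ and $L'$ be regular pencils of size $\ell$, let $Y$ be a set of points of size $p$ and let $b$ be a point of size $p_0$. Suppose that:
\begin{itemize}
\item the point $b$ and the points of $Y$ are simple for both pencils,
\item the set $Y$ is spanning for both pencils,
\item every point of $Y$ is linked to $b$ for $L$.
\end{itemize}
If $L$ and $L'$ agree up to size $2p+p_0$, then they are equivalent.
\end{prop}
\begin{proof}
Primes refer to $L'$. We fix the factorizations at $b$ once and for all (if $b\in Y$, we treat it as a separate copy). For $m\in Y$, Lemma~\ref{lem:cyclic} with $s=2$ gives
\[
\br bum\br mvb=\br bum'\br mvb'\qquad\text{for all $u$ and $v$.}
\]
The two linear forms on the left are non-zero. We can therefore rescale $\xi'_m$ and $\theta'_m$ by inverse factors so that $\br b\cdot m'=\br b\cdot m$ and $\br m\cdot b'=\br m\cdot b$.

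Now apply Lemma~\ref{lem:cyclic} to $(b,m,n)$ with $m,n\in Y$, and cancel the two brackets which involve $b$. We get $\br m\cdot n=\br m\cdot n'$. On elementary matrices this reads
\begin{equation}\label{eq:gram}
\theta^i_mA_a\xi^j_n=\theta'^{\,i}_mA'_a\xi'^{\,j}_n\qquad\text{for all $m,n\in Y$ and all $a,i,j$.}
\end{equation}

Suppose that a linear combination of the $\xi^j_n$ vanishes, and let $v$ be the same combination of the $\xi'^{\,j}_n$. By \eqref{eq:gram} and the spanning property, $A'_av=0$ for all $a$. Hence $v=0$, because $L'$ is regular. The converse holds as well, so there is an invertible matrix $Q$ with $Q\xi_n^j=\xi'^{\,j}_n$. In the same way there is an invertible matrix $P$ with $\theta^i_mP=\theta'^{\,i}_m$. Equation \eqref{eq:gram} then gives $A_a=PA'_aQ$.
\end{proof}

\subsection{Pencils with irreducible determinant}

\begin{thm}\label{thm:pencil}
Let $(B_1,\dots,B_g)$ and $(B'_1,\dots,B'_g)$ be tuples of $\ell\times\ell$ matrices, and suppose that $\det(x_0I+x_1B_1+\dots+x_gB_g)$ is irreducible in $\CC[x_0,\dots,x_g]$. If
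\[
\det\Big(I+\sum_iB_i\otimes X_i\Big)=\det\Big(I+\sum_iB'_i\otimes X_i\Big)
\]
for all $3\times3$ matrices $X_1,\dots,X_g$, then the two tuples are simultaneously conjugate. The statement becomes false with $2\times2$ matrices.
\end{thm}
\begin{proof}
Consider the regular pencils $L=(I,B_1,\dots,B_g)$ and $L'=(I,B'_1,\dots,B'_g)$. They agree up to size $3$: factor out $X_0$ when it is invertible, and pad smaller matrices with zeros.

Let $Y$ be the smooth locus of the hypersurface $\det L=0$ in $\CC^{g+1}$. It is irreducible, and its points are simple for both pencils by Jacobi's formula. For general $(x_1,\dots,x_g)$, the matrices $\sum x_iB_i$ and $\sum x_iB'_i$ have $\ell$ distinct eigenvalues. These give $\ell$ points of $Y$ whose kernel vectors are bases of eigenvectors, so that $Y$ is spanning for both pencils.

Pick $b\in Y$. By Remark~\ref{req:basic}, it is linked to itself, hence to all the points of a dense open subset of $Y$, and this subset is still spanning. Proposition~\ref{prop:criterion} gives $P$ and $Q$ with $I=PQ$ and $B_i=PB'_iQ$.

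For the last claim, take $B_1=\diag(0,1,2)$, take for $B_2$ the matrix of a $3$-cycle, and let $B'_i$ be the transpose of $B_i$. The polynomial $x_0(x_0+x_1)(x_0+2x_1)+x_2^3$ is irreducible by Eisenstein's criterion. The two pairs are not conjugate, since a matrix which commutes with $B_1$ is diagonal. On the other hand, the conjugation invariants of two $2\times2$ matrices are generated by $\tr X_i$, $\det X_i$ and $\tr X_1X_2$, so they do not change when both matrices are transposed. Hence the two determinants coincide on $2\times 2$ matrices.
\end{proof}

\section{A separation result for free groups}

We now attach a pencil to each word and check the hypotheses of Proposition~\ref{prop:criterion} with $p=2$.

\subsection{The index of a word, the pencil of a word}

Let $F$ be the free group on $x_1,\dots,x_r$. From now on $\A=\{x_1^{\pm1},\dots,x_r^{\pm1}\}$, and $\bar a$ is the inverse of the letter $a$. A point $X$ made of invertible matrices defines a representation $\rho_X$ of $F$ by
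\[
\rho_X(a)=X_a^{-1}X_{\bar a}\qquad(a\in\A),
\]
and every representation has this form. For $w\in F$, we denote by $\tau_w$ the function $\rho\mapsto\tr\rho(w)$ on $\mathrm{Hom}(F,\SL_2)=\SL_2^r$. We start with a classical computation (see for instance \cite[Lemma~6]{Ke}).

\begin{lem}\label{lem:degree}
Let $X_a=1+t_aE_a$, where $E_a=\binom{s_a}{1}\,(1,\,-s_a)$ and the $s_a$ are pairwise distinct. A product of $d$ matrices $X_a^{\pm1}$ in which consecutive indices differ has degree exactly $d$ in the variables $t_a$. If $w=a_1\cdots a_\ell$ is cyclically reduced and non-trivial, the part of highest degree of $\tau_w(\rho_X)$ is
\begin{equation}\label{eq:top}
\pm\prod_{j\in\mathbb Z/\ell}t_{a_j}t_{\bar a_j}\,(s_{\bar a_j}-s_{a_j})(s_{a_{j+1}}-s_{\bar a_j}).
\end{equation}
\end{lem}
\begin{proof}
We have $X_a^{-1}=1-t_aE_a$ and $(1,\,-s_a)\binom{s_{a'}}{1}=s_{a'}-s_a$. This gives the first claim. For the second, note that $a_{j+1}\neq\bar a_j$, so that \eqref{eq:top} is non-zero.
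\end{proof}

\begin{lem}\label{lem:stein}
Let $w\neq1$. There exist $f\in\QQ[\SL_2^r]$ and $h\in\QQ[x]$ such that $\tau_w=h(f)$ and $\QQ(f)$ is algebraically closed in $\QQ(\SL_2^r)$. For every transcendental $\alpha\in\CC$, the complex variety $\{f=\alpha\}$ is irreducible.
\end{lem}
\begin{proof}
The function $\tau_w$ is not constant, by Lemma~\ref{lem:degree}. Let $K$ be the algebraic closure of $\QQ(\tau_w)$ in the purely transcendental field $\QQ(\SL_2^r)$. By L\"uroth's theorem, $K$ is the function field of $\mathbb P^1_\QQ$.

The integral closure $R$ of $\QQ[\tau_w]$ in $K$ is the ring of functions on $\mathbb P^1$ minus the poles of $\tau_w$. It lies in the normal ring $\QQ[\SL_2^r]$. Since the units of $\CC[\SL_2^r]$ are constant, there is only one pole over $\CC$, and so $R=\QQ[f]$ for some $f$. As $\QQ(f)=K$ is algebraically closed in $\QQ(\SL_2^r)$, the generic fibre of $f$ is geometrically irreducible. The variety $\{f=\alpha\}$ is a base change of this fibre.
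\end{proof}

\begin{dfn}\label{dfn:index}
The \emph{index} of $w$ is $k(w)=\deg h$. It is the number of irreducible components of a general level set of $\tau_w$.
\end{dfn}

The index is invariant under the automorphisms of $F$. Decompositions of $\tau_w$ were studied by Bandman and Kunyavski\u\i\ \cite{BK}, who related them to the distribution of the values of $w$ in $\SL_2(\mathbb F_q)$.

\begin{dfn}
We write $w\equiv_nw'$ if $\rho(w)$ and $\rho(w')$ have the same characteristic polynomial for every $\rho\colon F\to\SL_n(\CC)$.
\end{dfn}

\begin{thm}\label{thm:main}
Let $w\in F$ be non-trivial and not a proper power, and let $w'$ be any element of $F$.
\begin{enumerate}
\item If $k(w)$ is $1$ or a prime and $w\equiv_6w'$, then $w$ and $w'$ are conjugate.
\item If $k(w)=1$, $w\notin[F,F]$ and $w\equiv_5w'$, then $w$ and $w'$ are conjugate.
\end{enumerate}
\end{thm}

By Baire's theorem, as in \cite{LLM}, a single representation into $\SL_6(\CC)$ then works simultaneously for all the words of part (1). The hypothesis is usually easy to check thanks to the next lemma.

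\begin{lem}\label{lem:divides}
Let $w$ be cyclically reduced and non-trivial. Then $k(w)$ divides each of the following numbers:
\begin{itemize}
\item the number of occurrences of $x_i^{\pm1}$ in $w$,
\item the number of cyclic occurrences of $(aa')^{\pm1}$ in $w$, for letters $a'\neq\bar a$,
\item the exponent sum of $x_i$ in $w$.
\end{itemize}
\end{lem}
\begin{proof}
Regard the $s_a$ as variables. Since $\tau_w=h(f)$, the polynomial \eqref{eq:top} is a constant times a $k(w)$-th power. The exponent of $t_{x_i}$ is the first number. The exponent of $s_{a'}-s_{\bar a}$ is the second one, increased by the number of occurrences of $a^{\pm1}$ when $a'=a$.

For the third number $d$, send $x_i$ to $\diag(t,t^{-1})$ and the other generators to $1$. Then $h(f)=t^d+t^{-d}$, and we compare the orders at $t=\infty$.
\end{proof}

For instance, part (1) applies to every non-power whose cyclic length is a product of at most two primes. Part (2) applies to every word whose exponent sums are coprime.

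\begin{notation}
We fix a transcendental number $\lambda\in\CC$ and set $c=\lambda+\lambda^{-1}$. Let $w=a_1\cdots a_\ell$ be cyclically reduced and non-trivial. We define a pencil $L_w$ of size $\ell$ by letting $L_w(X)$ send $(v_1,\dots,v_\ell)$ to the vector with components
\[
X_{a_j}v_j-X_{\bar a_j}v_{j+1}\quad(j<\ell),\qquad \lambda X_{a_\ell}v_\ell-X_{\bar a_\ell}v_1.
\]
We denote by $Y_w$ the set of points $X\in\SL_2(\CC)^{\A}$ such that $\tau_w(\rho_X)=c$.
\end{notation}

This is the usual linearization of $\lambda-w$. When the $X_a$ are invertible, the kernel of $L_w(X)$ is isomorphic to that of $\lambda-\rho_X(w)$, and block elimination gives
\begin{equation}\label{eq:det}
\det L_w(X)=\det\big(\lambda-\rho_X(w)\big)\prod_{j=1}^\ell\det X_{a_j}.
\end{equation}
In particular $L_w$ is regular. On $Y_w$ the eigenvalues of $\rho_X(w)$ are $\lambda$ and $\lambda^{-1}$, so all the points of $Y_w$ are simple.

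The map $X\mapsto(\rho_X,(X_{x_i})_i)$ identifies $\SL_2^\A$ with $\SL_2^r\times\SL_2^r$. By Lemma~\ref{lem:stein}, $Y_w$ is therefore the disjoint union of $k(w)$ irreducible varieties $Y_\alpha=\{f(\rho_X)=\alpha\}$, indexed by the roots $\alpha$ of $h(x)=c$.

\begin{lem}\label{lem:agree}
Let $w$ and $w'$ be cyclically reduced, with $w\neq1$ and $w\equiv_nw'$ for some $n\geqslant3$. Then each letter of $\A$ occurs equally often in $w$ and in $w'$, we have $Y_w=Y_{w'}$, and $L_w$ and $L_{w'}$ agree up to size $n$.
\end{lem}
\begin{proof}
For a character $\chi\colon F\to\CC^*$, the representation $\diag(\chi,\dots,\chi,\chi^{1-n})$ shows that $\chi(w)=\chi(w')$. So the exponent sums coincide. A representation into $\GL_n(\CC)$ is a representation into $\SL_n(\CC)$ times a character. Hence $w$ and $w'$ have the same characteristic polynomial on $\GL_n(\CC)$, and on $\GL_p(\CC)$ for $p\leqslant n$ by adding trivial summands.

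In particular $\tau_w=\tau_{w'}$. By \eqref{eq:top}, $x_i^{\pm1}$ occurs equally often in the two words. With the exponent sums, this gives the first claim, and the last one follows from \eqref{eq:det}.
\end{proof}

The next lemma is a special case of the description of maps between band modules \cite{Kr}. We give a direct proof.

\begin{lem}\label{lem:end}
Suppose that $w$ is not a proper power and write $L_w=(A_a)$. If $PA_a=A_aQ$ for all $a$, then $Q$ is scalar.
\end{lem}
\begin{proof}
We may suppose $\ell\geqslant2$. Join a row and a column by an edge labelled $a$ when the corresponding entry of $A_a$ is non-zero. We obtain a cycle of length $2\ell$ with labels $a_1,\bar a_1,\dots,a_\ell,\bar a_\ell$. The two labels at each vertex are distinct.

Suppose that $Q_{j'j}\neq0$ and that the column $j'$ has an $a$-edge to the row $i'$. The entry $(i',j)$ of $PA_a=A_aQ$ shows that the column $j$ has an $a$-edge to some row $i$, and that $P_{i'i}\neq0$. In the same way, if $P_{i'i}\neq0$ and $i$ has an $a$-edge to $j$, then $i'$ has an $a$-edge to some $j'$ with $Q_{j'j}\neq0$. Walking around the cycle, we see that a non-zero entry $Q_{j'j}$ yields a symmetry of the labelled cycle which sends the column $j$ to the column $j'$.

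This symmetry is not a reflection, which would exchange the two edges at some vertex. It is not a non-trivial rotation, because $w$ is not a proper power. Hence $Q$ and $P$ are diagonal. Their entries at the two ends of an edge are equal, so they are scalar.
\end{proof}

The remaining ingredient is the following statement.

\begin{klem}
For every non-trivial cyclically reduced word $w$, the set $Y_w$ is spanning for $L_w$.
\end{klem}

\subsection{Proof of the key lemma}

Choose distinct rational numbers $s_a$ and set $X_a(t)=1+tE_a$. We will only need the points of $Y_w$ which lie on this line.

\begin{notation}\label{not:line}
Let $g_{2j-1}=X_{a_j}(t)^{-1}$ and $g_{2j}=X_{\bar a_j}(t)$. Set $G_i=g_1\cdots g_i$ and $M=G_{2\ell}=\rho_{X(t)}(w)$. By Lemma~\ref{lem:degree}, both $G_i$ and $G_i^{-1}$ have degree exactly $i$ in $t$, and $\tr M\in\QQ[t]$ has degree $2\ell$. As $c$ is transcendental, the equation $\tr M=c$ has $2\ell$ simple solutions, which we call the \emph{roots}.
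\end{notation}

\begin{proof}[Proof of the key lemma]
At a root, let $\xi$ and $\theta$ be right and left eigenvectors of $M$ for the eigenvalue $\lambda$. Up to non-zero scalars, the $j$-th blocks of the right and left kernel vectors of $L_w(X(t))$ are
\[
G_{2j-2}^{-1}\,\xi\qquad\text{and}\qquad\theta\,G_{2j-1}.
\]
The adjugate of $\lambda-M$ is $\lambda-M^{-1}$. At a root, its columns are multiples of $\xi$ and its rows are multiples of $\theta$. Over the field $\CC(t)$ it is invertible.

Suppose first that the left kernel vectors do not span. Then there are constants $q_i$, not all zero, indexed by the odd $i$ between $1$ and $2\ell-1$, such that $\Theta=\sum q_iG_i$ satisfies $\theta\,\Theta=0$ at every root. The matrix
\[
(\lambda-M^{-1})\,\Theta=\sum_iq_i\big(\lambda\,g_1\cdots g_i-(g_{i+1}\cdots g_{2\ell})^{-1}\big)
\]
has degree at most $2\ell-1$ and vanishes at the $2\ell$ roots. So it is zero, and $\Theta=0$. This is impossible, because the $G_i$ have distinct degrees.

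Suppose now that the right kernel vectors do not span. Then there are constants $q_i$, not all zero, indexed by the even $i$ between $0$ and $2\ell-2$, such that $\Theta=\sum q_iG_i^{-1}$ satisfies $\Theta\,\xi=0$ at every root. The matrix
\[
\Theta\,(\lambda-M^{-1})\,G_{2\ell-1}=\sum_iq_i\big(\lambda\,g_{i+1}\cdots g_{2\ell-1}-(g_{2\ell}\,g_1\cdots g_i)^{-1}\big)
\]
again has degree at most $2\ell-1$ and vanishes at the roots. So $\Theta=0$, which is impossible for the same reason.
\end{proof}

\subsection{Proof of the theorem}

To apply Proposition~\ref{prop:criterion}, we need a base point which is linked to a dense subset of every component of $Y_w$. This is the only place where the hypothesis on the index is used.

\begin{lem}\label{lem:galois}
If $k=k(w)$ is prime, the automorphisms of $\CC$ which fix $\lambda$ act doubly transitively on the roots of $h(x)=c$.
\end{lem}
\begin{proof}
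Let $\alpha$ be one of these roots; it is transcendental. The equation $z^2-h(\alpha)z+1=0$, which is satisfied by $\lambda$, has two solutions in $\QQ((\alpha^{-1}))$, of valuations $\pm k$. Hence $\QQ(\alpha,\lambda)$ embeds in $\QQ((\alpha^{-1}))$, with ramification index $k$ over $\QQ(\lambda)$. It follows that $h(x)-c$ is irreducible over $\QQ(\lambda)$.

If $\beta$ is another root, then $\beta/\alpha$ is a root of
\[
\frac{h(\alpha x)-h(\alpha)}{\alpha^k\,(x-1)}\in\QQ[\alpha^{-1}][x].
\]
This polynomial has degree $k-1$. Modulo $\alpha^{-1}$ it is a non-zero multiple of $1+x+\dots+x^{k-1}$, which is irreducible over $\QQ$. So it is irreducible over $\QQ((\alpha^{-1}))$, and hence over $\QQ(\alpha,\lambda)$. The Galois group of $h(x)-c$ over $\QQ(\lambda)$ is thus doubly transitive, and its elements extend to $\CC$.
\end{proof}

\begin{lem}\label{lem:base}
Suppose that $w$ is not a proper power and that $k(w)$ is $1$ or a prime. Then some $b\in Y_w$ is linked to all the points of a Zariski dense subset of $Y_w$.
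\end{lem}
\begin{proof}
We claim that the bracket does not vanish identically on any product $Y_\alpha\times Y_\beta$. The lemma then follows from Remark~\ref{req:basic}, by taking $b$ general in one component.

Suppose that $\alpha=\beta$. The function $f$ is not constant on the line of Notation~\ref{not:line}, so this line meets $Y_\alpha$ at some point $m$. By \eqref{eq:det}, the function $\det L_w(X(t))=\lambda(c-\tr M)$ has a simple zero there. Hence $\br m\cdot m\neq0$.

Suppose now that the bracket vanishes on $Y_\alpha\times Y_\beta$ for some $\alpha\neq\beta$. By Remark~\ref{req:basic}, its vanishing is expressed by equations with coefficients in $\QQ(\lambda)$. By Lemma~\ref{lem:galois}, it then vanishes for all pairs $\alpha\neq\beta$. Let $S_\alpha$ and $S^*_\alpha$ be the spans of the $\xi^i_m$ and of the $\theta^i_m$ for $m\in Y_\alpha$. We have
\[
S_\alpha^*\,A_a\,S_\beta=0\qquad\text{for all $a\in\A$ and all $\alpha\neq\beta$.}
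\]
By the key lemma, the $S_\alpha$ span $\CC^\ell$ and the $S_\alpha^*$ span its dual.

These two sums are direct. Indeed, if $\sum v_\alpha=0$ with $v_\alpha\in S_\alpha$, then $A_av_\alpha$ is killed by every $S^*_\beta$, including $S^*_\alpha$. So $A_av_\alpha=0$ for all $a$, and $v_\alpha=0$. The other side is similar.

Fix $\alpha$. Let $Q$ be the projection onto $S_\alpha$, and let $P$, acting on rows, be the projection onto $S^*_\alpha$. Then $PA_a=A_aQ$ for all $a$. Since every $S_\beta$ is non-zero, $Q$ is not scalar. This contradicts Lemma~\ref{lem:end}.
\end{proof}

\begin{lem}\label{lem:scalar}
Suppose that $k(w)=1$ and $w\notin[F,F]$. Then there is a point $b\in(\CC^*)^\A$ with $\rho_b(w)=\lambda$ which is linked to all the points of a Zariski dense subset of $Y_w$.
\end{lem}
\begin{proof}
On $(\CC^*)^\A$, the function $b\mapsto\rho_b(w)$ is a non-constant monomial, so it takes the value $\lambda$ at some point $b$. By \eqref{eq:det}, this point is simple and $\br b\cdot b\neq0$.

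The point $m=(\diag(b_a,b_a^{-1}))_{a\in\A}$ belongs to $Y_w$, and $L_w(m)$ is the direct sum of $L_w(b)$ and an invertible matrix. So $m$ is linked to $b$. We conclude by Remark~\ref{req:basic}, since $Y_w$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may suppose that $w$ and $w'$ are cyclically reduced. In case (1), take the point $b$ of size $2$ given by Lemma~\ref{lem:base}. In case (2), take the point $b$ of size $1$ given by Lemma~\ref{lem:scalar}. Let $Y$ be the set of points of $Y_w$ which are linked to $b$.

By Lemma~\ref{lem:agree}, we have $Y_w=Y_{w'}$, the point $b$ is also simple for $L_{w'}$, and the two pencils agree up to size $6$ in case (1) and up to size $5$ in case (2). By the key lemma and Remark~\ref{req:basic}, the dense subset $Y$ is spanning for both pencils. Proposition~\ref{prop:criterion} therefore gives invertible matrices $P$ and $Q$ with $A_a=PA'_aQ$. Looking at points of size $1$, we find $\det P\det Q=1$, so the two pencils agree in every size.

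By \eqref{eq:det}, we get $\det(\lambda-\rho(w))=\det(\lambda-\rho(w'))$ for every finite-dimensional complex representation $\rho$ of $F$. If $\rho$ has finite image, the two characteristic polynomials have algebraic coefficients. They take the same value at the transcendental number $\lambda$, so they are equal.

Hence $w$ and $w'$ have the same characters, and so are conjugate, in every finite quotient of $F$. By a theorem of Stebe \cite{St}, two elements of a free group with this property are conjugate.
\end{proof}

\end{document}
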